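\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cor}{cor}

\begin{document}

\title[Central simple algebras as quotients of Hopf algebras]
{On central simple algebras as quotients of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fix a field $k$. We prove that every $k$-central simple algebra, and
not merely some algebra in its Brauer class, is a quotient of a finite
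dimensional cocommutative Hopf algebra over $k$, which is semisimple
if $k$ has characteristic zero. We also determine all the quotients of
forms of group algebras over $k$. In characteristic $p$ we show that
semisimple Hopf algebras yield every Brauer class of order prime to
$p$, and that they yield no other class when $k$ contains $\Fb$. In
particular, in each positive characteristic there is a cyclic division
algebra which is not a quotient of any semisimple Hopf algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. Algebras and Hopf algebras in this paper are finite
dimensional, and a {\em quotient} of a Hopf algebra means its image
under a homomorphism of $k$-algebras. Aljadeff, Cuadra, Gelaki and Meir
\cite{ACGM} defined the {\em Hopf-Schur group} $HS(k)$, whose elements
are the classes in the Brauer group $Br(k)$ of those central simple
algebras which are quotients of Hopf algebras over $k$. We write
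$HS_{ss}(k)$ for the set of classes obtained from semisimple Hopf
algebras. It is closed under products, so it is a subgroup of the
torsion group $Br(k)$. It was shown in \cite{ACGM} that tensor products
of cyclic algebras are quotients of Hopf algebras, and the authors
remarked that they knew no central simple algebra which fails to be a
quotient of a semisimple one \cite[Remark 1.7]{ACGM}. Meir \cite{M}
then proved that $HS(k)=Br(k)$ for all $k$. His Hopf algebra is
semisimple in characteristic zero, and also in positive characteristic
under a hypothesis on a Galois splitting field. His proof replaces the
given algebra by a Brauer equivalent crossed product, in general of
much larger degree. It therefore leaves open whether the algebra
itself, for example one of Amitsur's noncrossed products \cite{A}, is a
quotient of a Hopf algebra. Our main result answers this question, and
it settles the one about semisimple Hopf algebras: positively in
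characteristic zero and negatively in characteristic $p$.

\begin{theorem}\label{main1}
Let $C$ be a central simple algebra over an arbitrary field $k$.
\begin{enumerate}
\item
$C$ is a quotient of a cocommutative Hopf algebra over $k$.
\item
If $\ch k=0$ or $\ch k>\deg C$, then $C$ is a quotient of a semisimple
cocommutative Hopf algebra over $k$.
\item
If $\ch k=p>0$ and $p$ does not divide the exponent of $C$, then $C$ is
Brauer equivalent to a quotient of a semisimple and cosemisimple
cocommutative Hopf algebra over $k$.
\item
If $k$ contains $\Fb$ and $p$ divides the exponent of $C$, then no
algebra Brauer equivalent to $C$ is a quotient of a semisimple Hopf
algebra over $k$, cocommutative or not.
\end{enumerate}
\end{theorem}

Let $k_s$ be a separable closure of $k$. A Hopf algebra $H$ over $k$ is
a {\em form} of the group algebra of a finite group $\Gamma$ if
$k_s\otimes_kH\cong k_s\Gamma$ as Hopf algebras. The first step towards
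Theorem \ref{main1}, taken in Section \ref{sec-wreath}, shows that the
forms of a single group algebra account for all central simple algebras
of a given degree and a given exponent invertible in $k$.

\begin{theorem}\label{main2}
Let $C$ be a $k$-central simple algebra of degree $n$. Let $m\geq 2$ be
a multiple of the exponent of $C$ which is invertible in $k$. Then $C$
is a quotient of a form of the group algebra of the wreath product
$(\Z/m\Z)\wr S_n$. This Hopf algebra has dimension $m^n\,n!$.
\end{theorem}

\begin{remark}
Forms of group algebras were already used in \cite{ACGM}, and Galois
descent is the main tool of \cite{M}. The normalization behind Theorem
\ref{main2} goes back to Brauer, who worked with factor sets over a
subfield that need not be Galois and reduced their values to roots of
unity (see \cite[Chapter 2]{J2}). The theorem is also an explicit
instance of the principle that torsors under a linear algebraic group
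admit a reduction of structure to a finite subgroup; see \cite{CGR} and
\cite{B}. In characteristic zero the existence of some suitable finite
group can be deduced from those papers. Our proof is direct and does
not use them.
\end{remark}

In Section \ref{sec-forms} we pass from central simple algebras to
arbitrary algebras, and obtain a complete description of the quotients
of cocommutative Hopf algebras and of forms of group algebras.

\begin{theorem}\label{main3}
Let $A$ be a $k$-algebra with Jacobson radical $J$.
\begin{enumerate}
\item
If $\ch k=0$, the following are equivalent: $A$ is semisimple; $A$ is a
quotient of a form of a group algebra; $A$ is a quotient of a
cocommutative Hopf algebra; $A$ is a quotient of a semisimple Hopf
algebra.
\item
If $\ch k=p>0$, then $A$ is a quotient of a cocommutative Hopf algebra.
It is a quotient of a form of a group algebra if and only if $A/J$ is
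separable over $k$ and each simple component of $A/J$ has index prime
to $p$ over its center.
\end{enumerate}
\end{theorem}

The first assertion of (2) is immediate from the theory of restricted
enveloping algebras. The Hopf algebras that it provides are usually far
from semisimple, and the next result, proved in Section
\ref{sec-obstruction}, shows that semisimplicity cannot always be had.
A Hopf algebra is called {\em involutory} if its antipode $S$ satisfies
$S^2=\id$.

\begin{theorem}\label{main4}
Let $\ch k=p>0$, and let $C$ be a $k$-central simple algebra which is a
quotient of a semisimple Hopf algebra $H$ over $k$.
\begin{enumerate}
\item
There is a finite subfield $F$ of $k_s$ such that the index of
$kF\otimes_kC$ is prime to $p$.
\item
If $H$ is involutory, then the degree of $C$ is prime to $p$.
\end{enumerate}
\end{theorem}

Part (2) is due to Larson \cite{L}. Part (1) combines the trace
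computation behind his orthogonality relations with Radford's theorem
on the order of the antipode \cite{R}. Its point is that nothing is
assumed about $S^2$.

The proof of Theorem \ref{main1} is completed in Section
\ref{sec-main}. There we also derive the following corollary, in which
$Br(k)'$ denotes the group of classes of order prime to $p$.

\begin{corollary}\label{cor-group}
Let $\ch k=p>0$.
\begin{enumerate}
\item
$Br(k)'\subseteq HS_{ss}(k)$, and every element of $HS_{ss}(k)$ of
$p$-power order is split by $k\Fb$.
\item
If $k$ contains the field with $p^{p^i}$ elements for every $i$, then
$HS_{ss}(k)=Br(k)'$.
\item
For every $k$, the classes of central simple quotients of semisimple
involutory Hopf algebras form exactly the group $Br(k)'$. The same
holds for semisimple and cosemisimple Hopf algebras.
\end{enumerate}
\end{corollary}

\begin{remark}
Let $k=\Fb(s,t)$ and $L=k(x)$, where $x^p-x=s$. The Galois group of the
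cyclic extension $L/k$ preserves the $t$-adic valuation of
$L=\Fb(x)(t)$. Hence the valuation of a norm is divisible by $p$, and
$t$ is not a norm. The cyclic algebra determined by $L/k$ and $t$ is
thus a division algebra of exponent $p$. By Theorem \ref{main1}(4) it
is not a quotient of a semisimple Hopf algebra over $k$, even up to
Brauer equivalence. So the word ``semisimple'' in Theorem 1.1 of the
August 2007 version of \cite{ACGM} requires a restriction on the
characteristic. (The Hopf algebra constructed there maps onto the group
algebra of the Galois group, so it is not semisimple in this example.)
Corollary \ref{cor-crossed} below gives a statement valid over all
fields.
\end{remark}

\begin{remark}
In characteristic $p$ our results fall short of a full description of
the quotients of semisimple Hopf algebras, in two respects. First, we
do not prove that $HS_{ss}(k)=Br(k)'$ for all $k$, for instance for
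$k=\F_p(t)$. By Corollary \ref{cor-group}(3) this would follow from
Kaplansky's fifth conjecture, that semisimple Hopf algebras are
involutory (see \cite{S}), which to our knowledge is still open in
positive characteristic. Second, we do not know whether every central
simple algebra of degree prime to $p$ is itself a quotient of a
semisimple Hopf algebra. Proposition \ref{prop-small} proves this in
some cases not covered by Theorem \ref{main1}(2).
\end{remark}

\section{The proof of Theorem \ref{main2}}\label{sec-wreath}

Put $\G=Gal(k_s/k)$, and let $\mu_m$ be the group of $m$th roots of
unity in $k_s$. For a $k$-vector space $V$ we write
$V_s=k_s\otimes_kV$, with $\G$ acting on the first factor. Recall that
by Galois descent, $V\mapsto V_s$ is an equivalence from $k$-vector
spaces to $k_s$-vector spaces with a continuous semilinear action of
$\G$. It respects tensor products, and its inverse takes invariants.
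For descent and for standard facts on central simple algebras we refer
to \cite{GS}.

Let $A$ be a $k$-algebra. By a {\em spanning group} of $A$ we shall
mean a finite subgroup of $A_s^*$ which is stable under $\G$ and spans
$A_s$ over $k_s$.

\begin{lemma}\label{lem-descent}
If $\Gamma$ is a spanning group of $A$, then $A$ is a quotient of a
form $H$ of the group algebra of $\Gamma$. The Hopf algebra $H$ is
cocommutative and cosemisimple, and it is semisimple if $|\Gamma|$ is
invertible in $k$. Conversely, every quotient of a form of a group
algebra has a spanning group.
\end{lemma}

\begin{proof}
Write $[\gamma]$ for the basis element of $k_s\Gamma$ attached to
$\gamma\in\Gamma$. The formula
$$\sigma\Big(\sum_\gamma a_\gamma[\gamma]\Big)=
\sum_\gamma\sigma(a_\gamma)[\sigma(\gamma)]$$
defines a continuous semilinear action of $\G$ on $k_s\Gamma$. Since
$\G$ acts on $\Gamma$ by group automorphisms, this action commutes with
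all the structure maps. So $H=(k_s\Gamma)^{\G}$ is a Hopf algebra over
$k$ with $H_s=k_s\Gamma$. The algebra map $k_s\Gamma\to A_s$,
$[\gamma]\mapsto\gamma$, is onto and $\G$-equivariant, so it descends
to a surjection $H\to A$. The stated properties hold for $H_s$, and
therefore for $H$.

Conversely, let $H\to A$ be onto, where $H$ is a form of a group
algebra. The group-like elements of $H_s$ form a finite $\G$-stable
group which spans $H_s$. Its image in $A_s$ is a spanning group.
\end{proof}

Now let $C$ be $k$-central simple of degree $n$. Choose an \'etale
subalgebra $E\subseteq C$ of dimension $n$. (If $C=M_r(D)$ with $D$ a
division algebra, one may take the diagonal matrices with entries in a
separable maximal subfield of $D$.) Let $e_1,\ldots,e_n$ be the
primitive idempotents of $E_s\cong k_s^n$. Each $\sigma\in\G$ determines
a permutation $\bar\sigma\in S_n$ by $\sigma(e_i)=e_{\bar\sigma(i)}$.
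We denote the group of these permutations by $\G_E$.

\begin{lemma}\label{lem-units}
Let $m$ be a positive multiple of the exponent of $C$ which is
invertible in $k$. Then $C_s$ has a system of matrix units $e_{ij}$,
$1\leq i,j\leq n$, such that $e_{ii}=e_i$ and
\begin{equation}\label{eq-units}
\sigma(e_{ij})\in\mu_m\,e_{\bar\sigma(i),\bar\sigma(j)}
\quad\textrm{for all }\sigma\in\G\textrm{ and all }i,j.
\end{equation}
\end{lemma}

\begin{proof}
Identify $C_s$ with $\End(V)$, where $V$ is a $k_s$-vector space of
dimension $n$. Then $V$ is the direct sum of the $n$ lines $e_iV$. By
the choice of $m$ we have $C^{\otimes m}\cong\End_k(U)$ for some
$k$-vector space $U$. Both $U_s$ and $V^{\otimes m}$ are simple modules
over the matrix algebra $(C^{\otimes m})_s=(C_s)^{\otimes m}$, so we
may identify them. The action of $\G$ on $U_s$ satisfies
\begin{equation}\label{eq-action}
\sigma(x^{\otimes m}w)=\sigma(x)^{\otimes m}\,\sigma(w),
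\quad x\in C_s,\ w\in U_s.
\end{equation}
In particular $\sigma$ carries the line
$W_i=e_i^{\otimes m}U_s=(e_iV)^{\otimes m}$ onto $W_{\bar\sigma(i)}$.

We claim that there are nonzero vectors $w_i\in W_i$ with
$\sigma(w_i)=w_{\bar\sigma(i)}$ for all $\sigma$ and $i$. Pick one
index $i$ in each orbit of $\G_E$. The stabilizer of $i$ in $\G$ is an
open subgroup, and it acts continuously and semilinearly on $W_i$. By
descent it fixes a nonzero vector $w_i\in W_i$. The rule
$w_{\bar\sigma(i)}=\sigma(w_i)$ is then unambiguous, and this proves
the claim.

Since $m$ is invertible in $k$, every element of $k_s$ has an $m$th
root in $k_s$. We can therefore write $w_i=v_i^{\otimes m}$ with
$v_i\in e_iV$. Let $e_{ij}$ be the matrix units of the basis
$v_1,\ldots,v_n$, so that $e_{ij}v_l=\delta_{j,l}v_i$. Then
$e_{ii}=e_i$ and
\begin{equation}\label{eq-w}
e_{ij}^{\otimes m}\,w_j=w_i.
\end{equation}
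The element $\sigma(e_{ij})$ lies in
$e_{\bar\sigma(i)}C_se_{\bar\sigma(j)}$, so it equals
$c\,e_{\bar\sigma(i),\bar\sigma(j)}$ for some $c\in k_s$. Applying
$\sigma$ to (\ref{eq-w}) and using (\ref{eq-action}), we get
$$w_{\bar\sigma(i)}
=c^m\,e_{\bar\sigma(i),\bar\sigma(j)}^{\otimes m}\,w_{\bar\sigma(j)}
=c^m\,w_{\bar\sigma(i)}.$$
Thus $c^m=1$.
\end{proof}

\begin{proposition}\label{prop-wreath}
Let $m\geq2$ be as in Lemma \ref{lem-units}, and let $P$ be a
transitive subgroup of $S_n$ which is normalized by $\G_E$. Then $C$
has a spanning group isomorphic to $(\Z/m\Z)\wr P=(\Z/m\Z)^n\rtimes P$.
\end{proposition}

\begin{proof}
With the matrix units of Lemma \ref{lem-units}, consider the group of
monomial matrices
$$\Gamma=\Big\{\sum_{j=1}^n\zeta_j\,e_{\rho(j),j}\ :\
\zeta_1,\ldots,\zeta_n\in\mu_m,\ \rho\in P\Big\}\cong\mu_m\wr P.$$
By (\ref{eq-units}), $\sigma\in\G$ sends an element of $\Gamma$ with
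permutation $\rho$ to a monomial matrix whose nonzero entries lie in
$\mu_m$ and whose permutation is
$\bar\sigma\rho\bar\sigma^{-1}\in P$. Hence $\Gamma$ is $\G$-stable.

The $k_s$-span of $\Gamma$ is a subalgebra of $C_s$. Choose
$\zeta\neq1$ in $\mu_m$. Since $1$ and $1+(\zeta-1)e_j$ belong to
$\Gamma$, the span contains $e_j$. It then contains
$\big(\sum_le_{\rho(l),l}\big)e_j=e_{\rho(j),j}$ for all $\rho\in P$.
As $P$ is transitive, the span is all of $C_s$.
\end{proof}

Theorem \ref{main2} follows from Lemma \ref{lem-descent} and the case
$P=S_n$ of Proposition \ref{prop-wreath}.

\section{The proof of Theorem \ref{main3}}\label{sec-forms}

We begin with some operations on spanning groups. Let
$L\subseteq k_s$ be a finite extension of $k$, let $\G_L=Gal(k_s/L)$,
and let $B$ be an $L$-algebra. For a $k$-embedding $\tau:L\to k_s$ put
$B_\tau=k_s\otimes_{L,\tau}B$. Each $\sigma\in\G$ gives semilinear ring
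isomorphisms $\sigma\otimes\id:B_\tau\to B_{\sigma\tau}$. These define
actions of $\G$ on $\prod_\tau B_\tau$ and on $\bigotimes_\tau B_\tau$,
the tensor product being taken over $k_s$. The first of these algebras
is $k_s\otimes_kB$ with its usual action. The invariants of the second
form the {\em corestriction} $\cor_{L/k}B$. Recall that if $C$ is
$k$-central simple, then $\cor_{L/k}(L\otimes_kC)$ is $k$-central
simple and is Brauer equivalent to $C^{\otimes[L:k]}$ (see \cite{Ri}).

\begin{lemma}\label{lem-operations}
Let $A$ and $A'$ be $k$-algebras with spanning groups $\Gamma$ and
$\Gamma'$. Let $B$ be an $L$-algebra with a spanning group $\Theta$
over $L$.
\begin{enumerate}
\item
$A\otimes_kA'$ has a spanning group which is a quotient of
$\Gamma\times\Gamma'$.
\item
$\cor_{L/k}B$ has a spanning group which is a quotient of
$\Theta^{[L:k]}$.
\item
$A\times A'$ has a spanning group, and so does $B$ regarded as a
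$k$-algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) take the group of all $\gamma\otimes\gamma'$. For (2), let
$\iota:L\to k_s$ be the inclusion, so that $\Theta\subseteq B_\iota$.
Given $\tau$, write $\tau=\sigma\iota$ and put
$\Theta_\tau=(\sigma\otimes\id)(\Theta)\subseteq B_\tau$. This does not
depend on the choice of $\sigma$, because $\Theta$ is $\G_L$-stable.
Each $\Theta_\tau$ spans $B_\tau$, and $\sigma\otimes\id$ carries
$\Theta_\tau$ onto $\Theta_{\sigma\tau}$ for all $\sigma$ and $\tau$.
So the image of $\prod_\tau\Theta_\tau$ in $\bigotimes_\tau B_\tau$ is
a spanning group of $\cor_{L/k}B$.

For (3), fix $r\geq2$ invertible in $k$ and replace $\Gamma$, $\Gamma'$
and $\Theta$ by their products with the group of scalars $\mu_r$. The
groups $\Gamma\times\Gamma'$ and $\prod_\tau\Theta_\tau$ are
$\G$-stable. To see that they span, let $\zeta\neq1$ lie in $\mu_r$.
Subtracting two group elements which agree except in one coordinate,
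where they equal $\gamma$ and $\zeta\gamma$, we obtain
$(1-\zeta)\gamma$ in that coordinate and $0$ in all the others.
\end{proof}

\begin{proposition}\label{prop-separable}
Let $A$ be a separable $k$-algebra. Suppose that the index of each
simple component of $A$ over its center is invertible in $k$. Then $A$
has a spanning group.
\end{proposition}

\begin{proof}
Let $C$ be a simple component. Its center $L$ is separable over $k$,
and its exponent divides its index. Hence some multiple $m\geq2$ of the
exponent is invertible in $k$. By Proposition \ref{prop-wreath}, $C$
has a spanning group over $L$. Now apply Lemma \ref{lem-operations}(3).
\end{proof}

Suppose that $\ch k=0$. A semisimple algebra is then separable, so by
Proposition \ref{prop-separable} and Lemma \ref{lem-descent} it is a
quotient of a form of a group algebra. Such a form is cocommutative.
Every cocommutative Hopf algebra over $k$ is semisimple: finite group
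schemes in characteristic zero are \'etale by Cartier's theorem
\cite[11.4]{W}, so it is a form of a group algebra. Finally, a quotient
of a semisimple algebra is semisimple. This proves Theorem
\ref{main3}(1).

For the rest of this section let $\ch k=p>0$. Regard $A$ as a
restricted Lie algebra, with $[x,y]=xy-yx$ and $x^{[p]}=x^p$. Its
restricted enveloping algebra $u(A)$ has dimension $p^{\dim A}$
\cite[V.7]{J1}, and it is a cocommutative Hopf algebra in which the
elements of $A$ are primitive. By the universal property, the identity
of $A$ extends to a surjective algebra map $u(A)\to A$. In view of
Lemma \ref{lem-descent}, what remains of Theorem \ref{main3} is the
following.

\begin{proposition}
The algebra $A$ has a spanning group if and only if $A/J$ is separable
and each of its simple components has index prime to $p$.
\end{proposition}

\begin{proof}
Assume the condition on $A/J$. By Wedderburn's principal theorem,
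$A=A_0\oplus J$ for a subalgebra $A_0\cong A/J$. By Proposition
\ref{prop-separable}, $A_0$ has a spanning group $\Gamma_0$. Let $X$ be
a $k$-basis of $J$, and let $Y\subseteq J_s$ be the $\F_p$-span of the
products
$$\gamma_0x_1\gamma_1\cdots x_t\gamma_t,\qquad
t\geq1,\ \gamma_i\in\Gamma_0,\ x_i\in X.$$
These products vanish for large $t$, so $Y$ is a finite set. It is
$\G$-stable, and it contains $YY$, $\Gamma_0Y$ and $Y\Gamma_0$.
Therefore $\Gamma_0+Y$ is a finite $\G$-stable set of units which is
closed under multiplication, and so it is a group. It contains
$\Gamma_0$ and $1+X$, so it spans $A_s$.

Conversely, let $\Gamma$ be a spanning group of $A$, and write
$\F=\Fb\subseteq k_s$. The algebra $(A/J)_s$ is semisimple because
$k_s/k$ is separable. Hence the surjection $k_s\Gamma\to(A/J)_s$ kills
the nilpotent ideal generated by the radical of $\F\Gamma$. So it
factors through
$$k_s\otimes_{\F}\big(\F\Gamma/\mathrm{rad}(\F\Gamma)\big)\cong
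k_s\otimes_{\F}\prod_iM_{n_i}(\F)=\prod_iM_{n_i}(k_s).$$
Thus $(A/J)_s$ is the product of some of these matrix algebras, and
$A/J$ is separable.

Let $C$ be a simple component of $A/J$, and embed its center $L$ in
$k_s$. Then $Q=k_s\otimes_LC$ is a simple component of $(A/J)_s$. By
the previous paragraph we can identify $Q$ with $M_n(k_s)$ in such a
way that the $\F$-span of the image of $\Gamma$ is $M_n(\F)$. The
projection $A_s\to Q$ is $\G_L$-equivariant, so the action of $\G_L$ on
$Q$ preserves $M_n(\F)$. The entrywise action of $\G_L$ on $M_n(k_s)$
also preserves $M_n(\F)$. The two actions differ by a continuous
$1$-cocycle $c_\sigma\in PGL_n(k_s)$, which classifies $C$. Each
$c_\sigma$ restricts to an $\F$-linear automorphism of $M_n(\F)$, so it
lies in $PGL_n(\F)$.

The cocycle takes finitely many values. We may thus choose a locally
constant lift $g_\sigma\in GL_n(\F_q)$, for a single power $q$ of $p$.
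Up to sign, the class of $C$ in $Br(L)=H^2(\G_L,k_s^*)$ is represented
by the $2$-cocycle $g_\sigma\,\sigma(g_\tau)\,g_{\sigma\tau}^{-1}$,
whose values lie in $\F_q^*$. So the exponent of $C$ divides $q-1$.
Since the index and the exponent have the same prime divisors, the
index of $C$ is prime to $p$.
\end{proof}

\section{The proof of Theorem \ref{main4}}\label{sec-obstruction}

Let $H$ be a semisimple Hopf algebra over $k$, and let $\pi:H\to C$ be
a surjection onto a $k$-central simple algebra of degree $n$. We denote
the reduced trace of $C$ by $\Trd$. The next lemma is a version of
Larson's computation in \cite{L}, carried out over $k$ rather than over
its algebraic closure.

\begin{lemma}\label{lem-u}
There is an element $u\in C^*$ such that $\Trd(u)=1$ and
$\pi(S^2(h))=u\pi(h)u^{-1}$ for all $h\in H$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the primitive central idempotent of $H$ which
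corresponds to the counit $\epsilon$. Then $\epsilon(\Lambda)=1$, and
$h\Lambda=\Lambda h=\epsilon(h)\Lambda$ for $h\in H$. It follows that
\begin{align*}
\sum h\Lambda_{(1)}\otimes S(\Lambda_{(2)})
&=\sum h_{(1)}\Lambda_{(1)}\otimes S(h_{(2)}\Lambda_{(2)})h_{(3)}
=\sum\Lambda_{(1)}\otimes S(\Lambda_{(2)})h,\\
\sum\Lambda_{(1)}h\otimes\Lambda_{(2)}
&=\sum\Lambda_{(1)}h_{(1)}\otimes\Lambda_{(2)}h_{(2)}S(h_{(3)})
=\sum\Lambda_{(1)}\otimes\Lambda_{(2)}S(h).
\end{align*}
Applying $\id\otimes S$ to the second line gives
\begin{equation}\label{eq-integral}
\sum\Lambda_{(1)}h\otimes S(\Lambda_{(2)})=
\sum\Lambda_{(1)}\otimes S^2(h)S(\Lambda_{(2)}).
\end{equation}

For $x\in C$ define
$T(x)=\sum\pi(\Lambda_{(1)})\,x\,\pi(S(\Lambda_{(2)}))$. By the first
line, $T(x)$ commutes with $\pi(H)=C$, so $T$ is a linear map $C\to k$.
Moreover $T(1)=\epsilon(\Lambda)=1$. The reduced trace form is
nondegenerate, so there is $u\in C$ with $T(x)=\Trd(ux)$ for all $x$,
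and then $\Trd(u)=1$. By (\ref{eq-integral}) we have
$T(\pi(h)x)=T(x\pi(S^2(h)))$, that is,
$$\Trd\big(u\pi(h)x\big)=\Trd\big(\pi(S^2(h))ux\big),\quad x\in C.$$
Hence $u\pi(h)=\pi(S^2(h))u$. This shows that $uC\subseteq Cu$, so $Cu$
is a nonzero two-sided ideal of $C$. Therefore $u$ is invertible.
\end{proof}

Now let $\ch k=p>0$. If $S^2=\id$, then $u$ is a scalar and
$nu=\Trd(u)=1$. So $p$ does not divide $n$, which is part (2) of
Theorem \ref{main4}.

For part (1) we use Radford's theorem \cite{R}: the antipode of a
finite dimensional Hopf algebra over any field has finite order. Choose
$N\geq1$ with $S^{2N}=\id$. By Lemma \ref{lem-u}, $u^N$ is a nonzero
scalar. Let $\lambda_1,\ldots,\lambda_r$ be the distinct eigenvalues of
$u$ in $\bar k\otimes_kC\cong M_n(\bar k)$, and let $d_1,\ldots,d_r$ be
their algebraic multiplicities. Each ratio $\lambda_i/\lambda_1$ is an
$N$th root of unity, so it lies in $\Fb$. Since
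\begin{equation}\label{eq-trace}
1=\Trd(u)=\sum_{i=1}^rd_i\lambda_i=
\lambda_1\sum_{i=1}^rd_i\frac{\lambda_i}{\lambda_1},
\end{equation}
the element $\lambda_1$ lies in $\Fb$ as well. Hence
$F=\F_p(\lambda_1,\ldots,\lambda_r)$ is a finite field. Put $K=kF$.

The reduced characteristic polynomial of $u$ splits over $K$. By the
Chinese remainder theorem, the projection onto the generalized
$\lambda_i$-eigenspace of $u$ is a polynomial in $u$ with coefficients
in $K$. It is therefore an idempotent of $K\otimes_kC$, and its rank as
an element of $M_n(\bar k)$ is $d_i$. Write $K\otimes_kC=M_t(D)$ with
$D$ a division algebra. Every idempotent of $M_t(D)$ is conjugate to a
diagonal matrix with entries $0$ and $1$, so its rank over $\bar k$ is
a multiple of $\deg D$. Thus $\deg D$ divides each $d_i$. If $p$
divided $\deg D$, then $\sum_id_i\lambda_i$ would vanish, contrary to
(\ref{eq-trace}). So the index of $K\otimes_kC$ is prime to $p$, and
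Theorem \ref{main4} is proved.

\section{The proof of Theorem \ref{main1}}\label{sec-main}

Part (1) is a special case of Theorem \ref{main3}. For part (2) we may
assume that $n=\deg C\geq2$. The exponent of $C$ divides $n$, so
Proposition \ref{prop-wreath} with $m=n$ and $P=S_n$ gives a spanning
group of order $n^n\,n!$. This number is invertible in $k$, and Lemma
\ref{lem-descent} applies.

When $0<\ch k\leq n$ the group $S_n$ is too large, and we cut it down
by a Sylow argument. Part (3) follows from Lemma \ref{lem-descent} and
the next proposition.

\begin{proposition}\label{prop-nilpotent}
Let $C$ be a $k$-central simple algebra whose exponent is invertible in
$k$. Then $C$ is Brauer equivalent to an algebra which has a nilpotent
spanning group, all of whose prime divisors divide the exponent of $C$.
\end{proposition}

\begin{proof}
By the primary decomposition and Lemma \ref{lem-operations}(1), it
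suffices to treat a division algebra $C$ of degree $n=\ell^a>1$, where
$\ell\neq\ch k$ is a prime, and to find a spanning group which is an
$\ell$-group.

Choose $E\subseteq C$ as in Section \ref{sec-wreath}. Let $P_0$ be a
Sylow $\ell$-subgroup of $\G_E$, and let $P$ be a Sylow $\ell$-subgroup
of $S_n$ containing $P_0$. An $n$-cycle has $\ell$-power order, so $P$
contains an $n$-cycle and is transitive. Let $L$ be the fixed field of
the preimage of $P_0$ in $\G$. Its degree $d=[\G_E:P_0]$ over $k$ is
prime to $\ell$. The group $\G_L$ permutes the idempotents of $E_s$
through $P_0$, which normalizes $P$. By Proposition \ref{prop-wreath},
applied over $L$ with $m=n$, the algebra $L\otimes_kC$ has a spanning
group isomorphic to the $\ell$-group $(\Z/n\Z)\wr P$.

Choose $t\geq1$ with $dt\equiv1\pmod n$. By Lemma
\ref{lem-operations}, the algebra
$\big(\cor_{L/k}(L\otimes_kC)\big)^{\otimes t}$ has a spanning group
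which is an $\ell$-group. Its Brauer class is $dt[C]=[C]$.
\end{proof}

Finally, suppose that $\Fb\subseteq k$, and that $C$ is Brauer
equivalent to a quotient of a semisimple Hopf algebra. In Theorem
\ref{main4}(1) we then have $kF=k$. So the index of $C$, and hence its
exponent, is prime to $p$. This is part (4), and the proof of Theorem
\ref{main1} is complete.

\begin{proof}[Proof of Corollary \ref{cor-group}]
The inclusion in (1) is Theorem \ref{main1}(3). By Theorem
\ref{main4}(1), each class in $HS_{ss}(k)$ has order prime to $p$ after
restriction to a suitable field $kF$ with $F$ finite. If the class has
$p$-power order, it is therefore split by $kF$. This proves (1). Under
the hypothesis of (2) the degree $[kF:k]$ is prime to $p$, so $kF$
splits no nontrivial class of $p$-power order. The torsion group
$HS_{ss}(k)$ then has trivial $p$-primary part, which gives (2).

The Hopf algebras of Theorem \ref{main1}(3) are semisimple and
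cosemisimple, and they are involutory because they are cocommutative.
Conversely, by Theorem \ref{main4}(2), semisimple involutory Hopf
algebras yield only classes in $Br(k)'$. A semisimple and cosemisimple
Hopf algebra is involutory by a theorem of Etingof and Gelaki
\cite[Theorem 3.1]{EG}. This proves (3).
\end{proof}

We close with some cases in which Brauer equivalence can be removed
from Theorem \ref{main1}(3).

\begin{proposition}\label{prop-small}
Let $\ch k=p>0$, and let $C$ be a $k$-central simple algebra of degree
prime to $p$. Suppose that $C$ is a tensor product of crossed products,
or that each prime power dividing the index of $C$ is either less than
$p$ or at most $4$. Then $C$ is a quotient of a semisimple and
cosemisimple cocommutative Hopf algebra over $k$.
\end{proposition}

\begin{proof}
In the second case write $C$ as the tensor product of a matrix algebra
over $k$ and of division algebras of coprime prime power degrees. In
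both cases, by Lemmas \ref{lem-descent} and \ref{lem-operations}(1), it
suffices to find a spanning group of order prime to $p$ for each tensor
factor. Let the factor have degree $r\geq2$. By Proposition
\ref{prop-wreath} with $m=r$, we only need a transitive subgroup
$P\leq S_r$ of order prime to $p$ which is normalized by $\G_E$, for a
suitable $E$.

For a crossed product let $E$ be its Galois maximal subfield. Then
$P=\G_E$ is transitive of order $r$. For $M_r(k)$ let $E$ be the
diagonal subalgebra, so that $\G_E=1$, and let $P$ be generated by an
$r$-cycle. If $r<p$ take $P=S_r$. If $r\leq4$ take for $P$ the
transitive normal subgroup of order $r$ of $S_r$.
\end{proof}

Together with Theorems \ref{main1}(2) and \ref{main4}(2), this gives:

\begin{corollary}\label{cor-crossed}
Over any field $k$, a tensor product of crossed products is a quotient
of a semisimple involutory Hopf algebra if and only if its degree is
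invertible in $k$.
\end{corollary}

\begin{remark}
Belmans and Van den Bergh show in the preprint \cite{BV} that division
algebras of degree $5$ are cyclic. With their theorem, the bound $4$ in
Proposition \ref{prop-small} can be raised to $5$.
\end{remark}

\begin{thebibliography}{ACGM}

\bibitem[ACGM]{ACGM}
E. Aljadeff, J. Cuadra, S. Gelaki and E. Meir, On the Hopf-Schur group
of a field, arXiv:0708.1943 (version of August 2007).

\bibitem[A]{A}
S. A. Amitsur, On central division algebras, {\em Israel J. Math.}
{\bf 12} (1972), 408--420.

\bibitem[BV]{BV}
P. Belmans and M. Van den Bergh, Division algebras of degree 5 are
cyclic, arXiv:2612.05994.

\bibitem[B]{B}
M. Brion, On extensions of algebraic groups with finite quotient,
{\em Pacific J. Math.} {\bf 279} (2015), 135--153.

\bibitem[CGR]{CGR}
V. Chernousov, P. Gille and Z. Reichstein, Resolving $G$-torsors by
abelian base extensions, {\em J. Algebra} {\bf 296} (2006), 561--581.

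\bibitem[EG]{EG}
P. Etingof and S. Gelaki, On finite-dimensional semisimple and
cosemisimple Hopf algebras in positive characteristic, {\em Internat.
Math. Res. Notices} (1998), no. 16, 851--864.

\bibitem[GS]{GS}
P. Gille and T. Szamuely, Central Simple Algebras and Galois
Cohomology, Cambridge University Press, 2006.

\bibitem[J1]{J1}
N. Jacobson, Lie Algebras, Interscience, 1962.

\bibitem[J2]{J2}
N. Jacobson, Finite-Dimensional Division Algebras over Fields,
Springer-Verlag, 1996.

\bibitem[L]{L}
R. G. Larson, Characters of Hopf algebras, {\em J. Algebra} {\bf 17}
(1971), 352--368.

\bibitem[M]{M}
E. Meir, Every central simple algebra is Brauer equivalent to a Hopf
Schur algebra, {\em Illinois J. Math.} {\bf 56} (2012), no. 2,
423--432.

\bibitem[R]{R}
D. E. Radford, The order of the antipode of a finite dimensional Hopf
algebra is finite, {\em Amer. J. Math.} {\bf 98} (1976), 333--355.

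\bibitem[Ri]{Ri}
C. Riehm, The corestriction of algebraic structures, {\em Invent.
Math.} {\bf 11} (1970), 73--98.

\bibitem[S]{S}
Y. Sommerh\"auser, On Kaplansky's conjectures, in Interactions between
Ring Theory and Representations of Algebras, Lecture Notes in Pure and
Applied Mathematics {\bf 210}, Dekker, 2000, 393--412.

\bibitem[W]{W}
W. C. Waterhouse, Introduction to Affine Group Schemes, Graduate Texts
in Mathematics {\bf 66}, Springer-Verlag, 1979.

\end{thebibliography}

\end{document}
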